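\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=460pt, totalheight=660pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\def\me{\mathsf{e}}
\def\mv{\mathsf{v}}
\def\ea{\mathfrak{a}}

\title[An elementary proof of Gaussian estimates]{An elementary proof of Gaussian estimates\\ for diffusion on a network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K08; Secondary 35R02, 47D06}
\keywords{Heat kernels; Metric graphs; Gaussian estimates}

\begin{document}

\begin{abstract}
We give a short proof of Mugnolo's upper Gaussian estimate for a heat equation with variable coefficients on a finite network, under Dirichlet and local Kirchhoff-type node conditions. It rests on the spectral theorem, one energy inequality, and the fundamental theorem of calculus. The constants are explicit and independent of the graph, and the coefficients need not be continuous. The estimate holds on every network in terms of the path distance. We also determine exactly when it holds in terms of the Euclidean distance used in its original formulation.
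\end{abstract}

\maketitle

\section{Introduction}

Explicit formulae for the heat kernel of a network go back to J.-P.~Roth and S.~Nicaise in the 1980s, cf.~\cite{Ro84},~\cite{Ni87}, and also~\cite{KPS07}. They require constant diffusion coefficients. For variable coefficients, D.~Mugnolo stated in~\cite[Thm.~4.7]{Mu07} the Gaussian estimate
\begin{equation}\label{orig}
0\leq K_t(x,y)\leq C t^{-\frac12}e^{-\frac{b|x-y|^2}{t}+t},\qquad t>0,
\end{equation}
with suitable $b,C>0$. There the network is finite and connected, one node carries a Dirichlet condition, and the others carry local, absorbing Kirchhoff-type conditions.

In the same setting, with coefficients bounded between $\lambda>0$ and $\Lambda$, we are going to prove that
\begin{equation}\label{new}
0\leq K_t(x,y)\leq \frac{6}{\sqrt{\lambda t}}\,e^{-\frac{d(x,y)^2}{32\Lambda t}},\qquad t>0,
\end{equation}
where $d$ is the path distance. This yields~\eqref{orig}, without the factor $e^t$, if $|x-y|$ is read as the distance in the network. Some such reading is necessary. In~\cite{Mu07} the $m$ edges are laid end to end on $(0,m)$, and $|x-y|$ is literally the distance in this interval, so that neighbouring points of the network can be far apart. Taken in this literal sense, \eqref{orig} is false whenever a Kirchhoff node has degree three or more. Our main result, Theorem~\ref{gaussian}, contains both~\eqref{new} and the literal estimate in every case in which the latter is true, cf.~Proposition~\ref{eucl}.

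The approach of~\cite{Mu07} combines criteria for $L^\infty$-contractivity, a Nash inequality, and Davies' perturbation method in the form given by W.~Arendt and A.F.M.~ter Elst~\cite{AT97}. Bounds in terms of $d$ were obtained for Kirchhoff conditions by S.~Haeseler~\cite{Ha11}, by means of logarithmic Sobolev and of Harnack inequalities. The shortest routes known to us are those offered by general methods. One can prove an on-diagonal bound and then upgrade it by an iterated integral maximum principle~\cite{Gr97}, by finite propagation speed~\cite{Si96}, or by the Phragm\'en--Lindel\"of theorem~\cite{CS08}. In dimension one, one can also apply a Sobolev inequality to the weighted solution. This has been done by estimating its derivative \emph{with the weight}, using complex times~\cite{Da95} or resolvents and a contour integral~\cite{AMT98}.

Our point is that neither the upgrading step nor the weighted derivative estimate is needed. We apply the inequality $g(x)^2\leq 2\|g\|\,\|g'\|$ to $g=wu$, where $u$ is the solution and $w\leq1$ is a weight that equals $1$ at $x$. In $\|g\|$ we keep the weight and use the energy inequality. In $\|g'\|$ we \emph{discard} it and use the spectral theorem. Gaussian decay of one factor suffices. The price is that the constant $32$, which~\eqref{orig} does not specify, is not optimal.

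The ingredients are classical. The weighted energy inequality is due to M.P.~Gaffney and E.B.~Davies, cf.~\cite{Ga59} and~\cite{Da92}, and the way we split the Chapman--Kolmogorov integral is customary in probability, see e.g.~\cite{Ba98}. Apart from~\cite{Da95}, the closest idea is that off-diagonal $L^2$-decay survives interpolation with a bound that has no decay, cf.~\cite{Au07} and~\cite{AE23}. Lemma~\ref{tail} is an instance of this principle in which the interpolation reduces to the Cauchy--Schwarz inequality. We use no result of the quoted works. The proof is contained in Sections~\ref{basic} and~\ref{main}.

\section{General framework}

Let $G$ be a finite connected network with vertices $\mv_1,\ldots,\mv_n$ and edges $\me_1,\ldots,\me_m$, each parametrized on $[0,1]$. We denote by $d(x,y)$ the length of a shortest path between $x,y\in G$. Functions on $G$ are written as $f=(f_1,\ldots,f_m)$ and are differentiated and integrated edge by edge. We set $X_p:=(L^p(0,1))^m$, and $(\cdot\mid\cdot)$ and $\|\cdot\|$ are the inner product and the norm of $X_2$. Functions are real-valued unless otherwise stated.

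The data are a measurable coefficient $c=(c_1,\ldots,c_m)$ and a diagonal matrix $B=(b_{ih})$ such that
$$0<\lambda\leq c\leq\Lambda\qquad\hbox{and}\qquad b_{ii}\leq0,\quad i=1,\ldots,n-1.$$
Let $V_0$ be the space of those $f\in(H^1(0,1))^m$ that are continuous on $G$ and vanish at $\mv_n$. With the notation
$$\partial_if:=\sum_{j:\ \me_j(1)=\mv_i}(c_jf_j')(1)-\sum_{j:\ \me_j(0)=\mv_i}(c_jf_j')(0),$$
the heat equation on $G$ is $\dot u=Au$, where $Af:=(cf')'$ and
$$D(A):=\left\{f\in V_0:\ cf'\in(H^1(0,1))^m,\ \ \partial_if=b_{ii}f(\mv_i)\hbox{ for }i=1,\ldots,n-1\right\}.$$
If $c_j\in C^1[0,1]$, this is the operator defined in~\cite[(3.1)--(3.2)]{Mu07}. The following class allows us to treat different distances at once.

\begin{defi}
We call $\phi=(\phi_1,\ldots,\phi_m)$ \emph{admissible} if each $\phi_j$ is $1$-Lipschitz on $[0,1]$ and $\phi$ is continuous at $\mv_1,\ldots,\mv_{n-1}$. Nothing is required at $\mv_n$.
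\end{defi}

For example, $d(x,\cdot)$ is admissible for each $x\in G$. If $\phi$ is admissible and $a,\rho\in\mathbb R$, then $|\phi-a|$ is admissible and multiplication by $e^{-\rho\phi}$ leaves $V_0$ invariant.

\section{Basic results}\label{basic}

Both lemmas in this section are standard. We include their proofs for completeness.

\begin{lemma}\label{spec}
The operator $A$ generates a self-adjoint semigroup $(T(t))_{t\geq0}$ on $X_2$. For $f\in X_2$ and $t>0$, the function $u:=T(t)f$ belongs to $D(A)$ and satisfies
\begin{equation}\label{smooth}
\|u\|\leq\|f\|\qquad\hbox{and}\qquad 2\|u'\|\leq\frac{\|f\|}{\sqrt{\lambda t}}.
\end{equation}
\end{lemma}

\begin{proof}
The form
$$\ea(f,g):=\int_G cf'g'-\sum_{i=1}^{n-1}b_{ii}f(\mv_i)g(\mv_i),\qquad f,g\in V_0,$$
is densely defined, symmetric, and nonnegative. It is closed, because its form norm is equivalent to the $H^1$-norm. Testing with $g\in(C_c^\infty(0,1))^m$ shows that $cf'\in(H^1(0,1))^m$ for each $f$ in the domain of the associated operator. For any $f\in V_0$ with this regularity, integration by parts gives
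$$\ea(f,g)=-((cf')'\mid g)+\sum_{i=1}^{n-1}\big(\partial_if-b_{ii}f(\mv_i)\big)g(\mv_i),\qquad g\in V_0.$$
Hence the nonnegative self-adjoint operator associated with $\ea$ is $-A$. The claims now follow from the spectral theorem; in particular,
\[
\lambda\|u'\|^2\leq\ea(u,u)=(-Au\mid u)\leq\sup_{s\geq0}se^{-2ts}\,\|f\|^2\leq\frac{\|f\|^2}{4t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{energy}
The semigroup $(T(t))_{t\geq0}$ is positive. If $w=e^{-\rho\phi}$ with $\phi$ admissible and $\rho\geq0$, then
\begin{equation}\label{gaffney}
\|wT(t)f\|\leq e^{\Lambda\rho^2t}\|wf\|,\qquad t\geq0,\ f\in X_2.
\end{equation}
\end{lemma}

\begin{proof}
Let $u:=T(t)f$ and $v:=u^+$. For $t>0$ we have $v\in V_0$ and $v'=u'\mathbf 1_{\{u>0\}}$. The function $s\mapsto(s^+)^2$ has the Lipschitz derivative $2s^+$, so that $\|wv\|^2$ is differentiable in $t$. Since $b_{ii}\leq0$ and $|w'|\leq\rho w$,
\begin{align*}
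\frac12\frac{d}{dt}\|wv\|^2=-\ea(u,w^2v)&\leq-\int_G c\,v'(w^2v)'\\
&=\int_G c\,\big(|w'v|^2-|(wv)'|^2\big)\leq\Lambda\rho^2\|wv\|^2.
\end{align*}
Thus $\|w(T(t)f)^+\|\leq e^{\Lambda\rho^2t}\|wf^+\|$. Taking $f\leq0$ we obtain positivity. Adding the squared estimates for $f$ and $-f$ we obtain~\eqref{gaffney}.
\end{proof}

\section{Ultracontractivity and Gaussian estimates}\label{main}

Fix an admissible function $\phi$. For $x\in G\setminus\{\mv_n\}$ and $r\geq0$ we set
$$S(x,r):=\{y\in G\setminus\{\mv_n\}:\ |\phi(y)-\phi(x)|\geq r\}.$$
The following lemma is the key step. For $r=0$ it expresses ultracontractivity.

\begin{lemma}\label{tail}
For $t>0$ and $x\in G\setminus\{\mv_n\}$ there is $0\leq k_t^x\in X_2$ such that $T(t)f(x)=(f\mid k_t^x)$ for all $f\in X_2$. It satisfies
\begin{equation}\label{taileq}
\int_{S(x,r)}|k_t^x|^2\leq\frac{2}{\sqrt{\lambda t}}\,e^{-\frac{r^2}{8\Lambda t}},\qquad r\geq0.
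\end{equation}
\end{lemma}

\begin{proof}
Let $f\in X_2$ vanish outside $S(x,r)$, and set
$$u:=T(t)f,\qquad \rho:=\frac{r}{4\Lambda t},\qquad w:=e^{-\rho|\phi-\phi(x)|}.$$
We have $w(x)=1$ and $u(\mv_n)=0$. Integrating the derivative of $(wu)^2$ along a shortest path from $\mv_n$ to $x$ we thus obtain
\begin{equation}\label{ftc}
|u(x)|^2\leq 2\|wu\|\,\|(wu)'\|.
\end{equation}
In the first factor we keep the weight: by~\eqref{gaffney},
$$\|wu\|\leq e^{\Lambda\rho^2t}\|wf\|\leq e^{\Lambda\rho^2t-\rho r}\|f\|.$$
In the second factor we only use that $w\leq1$ and $|w'|\leq\rho$: by~\eqref{smooth} and since $1+2s\leq2+s^2\leq2e^{s^2}$,
$$2\|(wu)'\|\leq2\|u'\|+2\rho\|u\|\leq\frac{1+2\rho\sqrt{\lambda t}}{\sqrt{\lambda t}}\,\|f\|\leq\frac{2e^{\Lambda\rho^2t}}{\sqrt{\lambda t}}\,\|f\|.$$
As $2\Lambda\rho^2t-\rho r=-\frac{r^2}{8\Lambda t}$, we conclude that
$$|T(t)f(x)|^2\leq\frac{2}{\sqrt{\lambda t}}\,e^{-\frac{r^2}{8\Lambda t}}\|f\|^2.$$
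For $r=0$ this holds for all $f\in X_2$, so that $k_t^x$ exists by the Riesz representation theorem. It is nonnegative because $T(t)$ is positive. For general $r$, taking $f=k_t^x\mathbf 1_{S(x,r)}$ yields~\eqref{taileq}.
\end{proof}

\begin{theo}\label{gaussian}
For each $t>0$ the operator $T(t)$ has an integral kernel $K_t\in C(G\times G)$. For every admissible $\phi$,
\begin{equation}\label{gauss}
0\leq K_t(x,y)\leq\frac{6}{\sqrt{\lambda t}}\,e^{-\frac{|\phi(x)-\phi(y)|^2}{32\Lambda t}},\qquad x,y\in G\setminus\{\mv_n\}.
\end{equation}
In particular, \eqref{new} holds for all $x,y\in G$.
\end{theo}

\begin{proof}
Set $k_t^{\mv_n}:=0$. Since $T(2t)f(x)=(T(t)f\mid k_t^x)=(f\mid T(t)k_t^x)$, the operator $T(2t)$ has the kernel
$$K_{2t}(x,y):=(T(t)k_t^x)(y)=(k_t^x\mid k_t^y)\geq0.$$
It is continuous, because $|u(x)-u(y)|\leq\sqrt{d(x,y)}\,\|u'\|$ and~\eqref{smooth} show that $x\mapsto k_t^x\in X_2$ is.

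Let $x,y\neq\mv_n$ and $r:=\frac12|\phi(x)-\phi(y)|$. By the triangle inequality, $S(x,r)$ and $S(y,r)$ cover $G\setminus\{\mv_n\}$. The Cauchy--Schwarz inequality and~\eqref{taileq}, used with $r$ and with $0$, give
$$K_{2t}(x,y)\leq\|k_t^x\mathbf 1_{S(x,r)}\|\,\|k_t^y\|+\|k_t^x\|\,\|k_t^y\mathbf 1_{S(y,r)}\|\leq\frac{4}{\sqrt{\lambda t}}\,e^{-\frac{r^2}{16\Lambda t}}.$$
Replacing $t$ by $\frac t2$ we obtain~\eqref{gauss}, as $4\sqrt2<6$. The choice $\phi=d(x,\cdot)$ yields~\eqref{new}, which is trivial if $x$ or $y$ is $\mv_n$.
\end{proof}

\begin{rem}
The Dirichlet node is inessential. Suppose that $\mv_n$ carries a Kirchhoff-type condition like the other nodes, and require admissible functions to be continuous there too. Then we replace~\eqref{ftc} by the inequality $|g(x)|^2\leq\|g\|(\|g\|+2\|g'\|)$ for $g=wu$, which is obtained by averaging over an edge that contains $x$. The rest of the proof is unchanged and gives~\eqref{gauss} with $1+(\lambda t)^{-\frac12}$ in place of $(\lambda t)^{-\frac12}$.
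\end{rem}

\section{The Euclidean distance and analyticity}

It remains to compare Theorem~\ref{gaussian} with the literal form of~\eqref{orig}. In~\cite{Mu07} the interiors of the edges are identified with subintervals of $(0,m)$ by means of the coordinate
$$\iota_j(s):=j-1+s,\qquad s\in[0,1],\ j=1,\ldots,m,$$
so that $|x-y|$ stands for $|\iota(x)-\iota(y)|$. The function $\iota$ is admissible precisely when, at each node other than $\mv_n$, all incident edge ends have the same coordinate. At most two edge ends share a coordinate, hence this fails if one of $\mv_1,\ldots,\mv_{n-1}$ has degree at least three.

\begin{prop}\label{eucl}
Read $|x-y|$ as $|\iota(x)-\iota(y)|$. Then there are $b,C>0$ such that~\eqref{orig} holds for all $t>0$ and almost all $x,y$ if and only if $\iota$ is admissible.
\end{prop}

\begin{proof}
If $\iota$ is admissible, take $\phi=\iota$ in~\eqref{gauss}.

Otherwise, two edge ends with different integer coordinates meet at some node $\mv\neq\mv_n$. Assume~\eqref{orig}, and let $x$ and $y$ tend to $\mv$ along these two ends. By the continuity of the kernel,
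$$\|k_t^{\mv}\|^2=K_{2t}(\mv,\mv)\leq C(2t)^{-\frac12}e^{-\frac{b}{2t}+2t}.$$
Thus $T(t)f(\mv)\to0$ as $t\to0$, for all $f\in X_2$. However, if $f\in V_0$, then by the spectral theorem $T(t)f\to f$ in the form norm, hence uniformly. Choosing $f(\mv)=1$ we reach a contradiction.
\end{proof}

In~\cite[Thm.~4.8]{Mu07} the estimate~\eqref{orig} serves to prove analyticity on $X_p$ for $B=0$, from which the case of general $B$ is derived by perturbation. The change of distance does not affect this use of the estimate, since our argument also works for complex times.

\begin{prop}
For $1\leq p<\infty$, the semigroup $(T(t))_{t\geq0}$ induces a strongly continuous, analytic semigroup of angle $\frac\pi2$ on the complex space $X_p$.
\end{prop}

\begin{proof}
Let $z=te^{i\theta}$ with $|\theta|<\frac\pi2$, and set $\gamma:=\cos\theta$ and $u:=T(z)f$. For $w$ as in Lemma~\ref{energy},
$$\frac12\frac{d}{dt}\|wu\|^2=-{\rm Re}\,\big(e^{i\theta}\ea(u,w^2u)\big)\leq\int_Gcw^2\big(2\rho|u||u'|-\gamma|u'|^2\big)\leq\frac{\Lambda}{\gamma}\rho^2\|wu\|^2,$$
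where $\ea$ is extended sesquilinearly. Thus~\eqref{gaffney} holds for $T(z)$ with $\Lambda/\gamma$ in place of $\Lambda$. By the spectral theorem, \eqref{smooth} holds with $\gamma\lambda$ in place of $\lambda$. The upper bounds in Section~\ref{main} only rely on these two estimates. Applied to $K_{2z}(x,y)=(k^y_{\bar z}\mid k^x_z)$, they yield
$$|K_z(x,y)|\leq\frac{6}{\sqrt{\gamma\lambda t}}\,e^{-\frac{\gamma d(x,y)^2}{32\Lambda t}}.$$
On each edge, $d(x,\cdot)$ is the minimum of at most three functions $s\mapsto a+|s-s_0|$ with $a\geq0$. Hence $\int_Ge^{-\beta d(x,y)^2}dy\leq3m\sqrt{\pi/\beta}$ for $\beta>0$. By Schur's test, the norm of $T(z)$ on $X_p$, $1\leq p\leq\infty$, is therefore at most a constant times $1/\gamma$.

Let now $f\in X_\infty$. On each closed sector $|\arg z|\leq\theta_0<\frac\pi2$, origin included, the map $z\mapsto T(z)f$ is continuous in $X_2$ and bounded in $X_\infty$, hence continuous in $X_p$ for $p<\infty$. In the interior it is holomorphic in $X_2$, hence in $X_p$ by Morera's theorem. The claim follows by the density of $X_\infty$ in $X_p$.
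\end{proof}

\end{document}
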